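\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\renewcommand\theithm{\Alph{ithm}}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}{Problem}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\VOD}{\mathsf{V=OD}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\restr}{\upharpoonright}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title[Transitive models of a given height]{On the number of transitive models of set theory of a given height}
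\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete extension of $\ZF$ can have any prescribed finite or countably infinite number of transitive models of one countable height, under a hypothesis that we prove is necessary. Together with results of Enayat, this determines all possible values of this number. More generally, we prescribe the number of models at all heights after the first simultaneously, and we characterize the heights at which a model of $\VOD$ is determined by its theory. The proofs use ultrapowers of pointwise definable models, forcing with nonstationary support, and self-coding generic sets.
\end{abstract}
\maketitle

\section{Introduction}

Which cardinals can be the number of countable models of a complete theory? For a countable first-order theory, Vaught \cite{Vaught} showed that this number is never $2$, and Morley \cite{Morley} showed that if it exceeds $\aleph_1$ then it is $2^{\aleph_0}$. Every completion of $\ZF$ has $2^{\aleph_0}$ countable models, so for set theory the question becomes interesting only when we count the \emph{transitive} models.

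A transitive model has one obvious invariant besides its theory, namely its \emph{height}, the set of its ordinals. It is natural to ask how many models can share both. For a completion $T$ of $\ZF$, let $\mu(T)$ be the number of countable transitive models of $T$, and let $\mu(T,\alpha)$ be the number of those that have height $\alpha$. These numbers were studied by Enayat, who proved the following.

\begin{thm*}[Enayat \cite{Enayat}]\mbox{}
\begin{enumerate}
\item If $\ZFC$ has an uncountable transitive model, then for every cardinal $\kappa$ in $\omega\cup\{\aleph_0,\aleph_1,2^{\aleph_0}\}$ there is a completion $T$ of $\ZF$ with $\mu(T)=\kappa$.
\item If $\alpha<\omega_1$ and $\mu(T,\alpha)>\aleph_0$, then $\mu(T,\alpha)=2^{\aleph_0}$.
\item If $\alpha<\omega_1$ and $T\vdash\mathsf{V\neq OD}$, then $\mu(T,\alpha)\in\{0,2^{\aleph_0}\}$.
\item If $\ZFC$ together with a measurable cardinal has a transitive model of height $\alpha<\omega_1$, then $\mu(T,\alpha)=2^{\aleph_0}$ for some completion $T$ of $\ZF+\VOD$.
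\end{enumerate}
\end{thm*}

Thus $\mu(T,\alpha)$ always belongs to $\omega\cup\{\aleph_0,2^{\aleph_0}\}$. The values $0$, $1$ and $2^{\aleph_0}$ are easy to realize. The theorem leaves open whether any other value occurs, and to our knowledge this has not been settled since. The usual constructions do not help. If some set fails to be ordinal definable, then (3) applies. If the universe is constructible from a definable real, then the theory determines that real, and there is at most one model of each height.

We show that all of the remaining values occur, and we find the exact hypothesis needed. Recall that a structure is \emph{pointwise definable} if each of its elements is definable without parameters.

\begin{ithm}\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item[(a)] Some transitive set model of $\ZF+\VL$ is not pointwise definable.
\item[(b)] For some completion $T$ of $\ZF$ and some $\alpha<\omega_1$, $1<\mu(T,\alpha)<2^{\aleph_0}$.
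\item[(c)] For some completion $T$ of $\ZF$, $1<\mu(T)<2^{\aleph_0}$.
\item[(d)] There is an $\alpha<\omega_1$ such that every $\kappa\in\omega\cup\{\aleph_0,2^{\aleph_0}\}$ equals $\mu(T,\alpha)$ for some completion $T$ of $\ZF+\VOD$.
\end{enumerate}
When these hold, the least height of a model as in \textup{(a)} is also the least $\alpha$ as in \textup{(b)}, and the least $\alpha$ as in \textup{(d)}.
\end{ithm}

Condition (a) holds whenever $\ZFC$ has an uncountable transitive model. So, under the hypothesis of Enayat's (1), the possible values of $\mu(T,\alpha)$ are exactly the members of $\omega\cup\{\aleph_0,2^{\aleph_0}\}$. Pointwise definability also gives the exact replacement for the measurable cardinal in (4).

\begin{ithm}\label{thm:B}
Let $\alpha<\omega_1$ and suppose $L_\alpha\models\ZF$. If $L_\alpha$ is pointwise definable, then $\mu(T,\alpha)\leq1$ for every completion $T$ of $\ZF+\VOD$. Otherwise, $\mu(T,\alpha)=2^{\aleph_0}$ for some completion $T$ of $\ZF+\VOD$.
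\end{ithm}

One can ask more ambitiously about the whole function $\alpha\mapsto\mu(T,\alpha)$. For theories with countably many transitive models, we show that after the first height there is no restriction on its sequence of nonzero values.

\begin{ithm}\label{thm:C}
Let $2\leq\tau<\omega_1$, and let $\langle k_\nu:\nu<\tau\rangle$ be a sequence of nonzero countable cardinals with $k_0=1$. Suppose the sequence is coded by a real that belongs to an uncountable transitive model of $\ZFC$. Then there are a completion $T$ of $\ZF+\VOD$ and an increasing sequence $\langle\alpha_\nu:\nu<\tau\rangle$ of countable ordinals such that $\mu(T,\alpha_\nu)=k_\nu$ for all $\nu<\tau$, and $T$ has no transitive set model of any other height.
\end{ithm}

If there is an inaccessible cardinal, the coding hypothesis holds for every such sequence. We discuss the requirement $k_0=1$ in Remark \ref{rmk:first}.

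The models that we count differ in the value that a definable function takes at the least undefinable ordinal. The work lies in arranging that the theory and the height determine everything except this one value. For this we adapt the idea with which Friedman and Magidor \cite{FM} controlled the number of normal measures: after forcing with nonstationary support, an ultrapower embedding can have a prescribed number of liftings. Our forcing is closest to the nonstationary support product in Kaplan's version \cite{Kaplan} of their theorem. There is no measurable cardinal in our setting. The embedding is external to the model and its critical point is the model's $\omega_1$, so the fusion argument has to guess initial segments of the generic, much as in Kanamori's perfect set forcing at successor cardinals \cite{Kanamori}. We make the generic definable by a form of McAloon's self-coding \cite{McAloon}.

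We obtain all the values at unboundedly many countable heights (Corollary \ref{crl:allvalues}), but we have not characterized those heights.

\begin{prob}
Suppose that $\alpha<\omega_1$ and that $L_\alpha$ is a model of $\ZF$ which is not pointwise definable. Must there be a completion $T$ of $\ZF$ with $\mu(T,\alpha)=2$?
\end{prob}

Section \ref{sec:Preliminaries} collects what we need about definable hulls in models of the form $L_\alpha[x]$. Theorem \ref{thm:B} is proved in Section \ref{sec:Continuum}. Section \ref{sec:Countable} contains the main construction, and in Section \ref{sec:Finer} we apply it to prove Theorems \ref{thm:A} and \ref{thm:C}.

\section{Preliminaries}\label{sec:Preliminaries}
We work in $\ZFC$, and all transitive models are sets. Our reference for constructibility and forcing is \cite{Jech}.

\subsection{Pointwise definable models}
The following facts are standard; see \cite{HLR} for background. The first is proved by sending each element to the element with the same definition. The second holds because $\ZF+\VOD$ provides a definable map from the ordinals onto the universe.

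\begin{fact}\label{fact:pd}\mbox{}
\begin{enumerate}
\item If $M_0$ is pointwise definable and $M\equiv M_0$, then there is a unique elementary embedding of $M_0$ into $M$. Elementarily equivalent pointwise definable transitive models are equal.
\item Let $M\models\ZF+\VOD$. If every ordinal of $M$ is definable, then $M$ is pointwise definable. If the range of an elementary embedding into $M$ contains all ordinals of $M$, then the embedding is onto.
\end{enumerate}
\end{fact}

\subsection{Levels and their cores}
Fix $x\subseteq\omega$. Only $x=\emptyset$ is needed for Theorems \ref{thm:A} and \ref{thm:B}.

A \emph{level} is a set $N=L_\alpha[x]$ that satisfies $\ZFC$. We regard a level as a structure with a constant for $x$, so definitions in a level may mention $x$. All other models are structures for $\in$ alone. For $X\subseteq N$, let $\Hull^N(X)$ be the set of elements definable in $N$ from members of $X$. Since $N$ has a definable well-ordering, this is an elementary submodel of $N$, and its transitive collapse is a level of height at most $\alpha$. We will use two observations repeatedly.
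\begin{itemize}
\item If $K\prec N$, then $K\cap\omega_1^N$ is an ordinal. Indeed, each nonzero member of this set is the range of a function in $K$ with domain $\omega$.
\item If a level $N'$ is the hull of a finite set, and $N$ is a taller level, then $N'$ is a countable set in $N$. Indeed, $N$ contains $N'$ and its satisfaction relation.
\end{itemize}

\begin{defi}
The \emph{core} of a level $N$ is the transitive collapse $N_0$ of $\Hull^N(\emptyset)$, and the \emph{core embedding} is the inverse $j\colon N_0\to N$ of the collapsing map. We put $\xi(N)=\omega_1^{N_0}$. For an ordinal $\gamma$, let $\Lambda_\gamma$ be the class of heights of levels $N$ with $\xi(N)=\gamma$.
\end{defi}

The core of $N$ is the unique pointwise definable level elementarily equivalent to $N$. Satisfaction is absolute, so a level of height $\alpha$ computes $\Lambda_\gamma$ as $\Lambda_\gamma\cap\alpha$.

\begin{lem}\label{lem:core}
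Let $N$ be a level with core embedding $j\colon N_0\to N$, and let $\xi=\xi(N)$.
\begin{enumerate}
\item $j$ is the identity below $\xi$, and $j(\xi)=\omega_1^N$.
\item If $N$ is not pointwise definable, then $N_0$ is a countable set in $N$, $\xi<\omega_1^N$, and $\xi$ is the least undefinable ordinal of $N$.
\item Every level $N'$ with $\xi(N')=\xi$ has core $N_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from the first observation. If $N$ is not pointwise definable, then $N\neq N_0$, so $N$ is taller than $N_0$. Part (2) now follows from the second observation and (1). For (3), note that of two distinct pointwise definable levels the shorter is countable in the taller, so they do not have the same $\omega_1$.
\end{proof}

\subsection{Simple levels}
\begin{defi}
A level $N$ is \emph{simple} if it is not pointwise definable and $N=\Hull^N(\{\xi(N)\})$.
\end{defi}

A simple level is an ultrapower of its core, in the following sense.

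\begin{lem}\label{lem:ult}
Let $N$ be simple, with core embedding $j\colon N_0\to N$, and let $\xi=\xi(N)$. Every element of $N$ has the form $j(a)(\xi)$ for a function $a\in N_0$ with domain $\xi$. If $C\in N_0$ is club in $\xi$, then $\xi\in j(C)$.
\end{lem}
\begin{proof}
Suppose $y$ is the unique solution of $\varphi(\cdot,\xi)$ in $N$. Working in $N_0$, for $\gamma<\omega_1$ let $a(\gamma)$ be the unique solution of $\varphi(\cdot,\gamma)$ if there is one, and $\emptyset$ otherwise. Then $j(a)(\xi)=y$. For the second claim, $j(C)$ is closed in $\omega_1^N>\xi$, and $j(C)\cap\xi=C$ is unbounded in $\xi$.
\end{proof}

\begin{lem}\label{lem:simple}
Let $N$ be a level that is not pointwise definable, and let $\xi=\xi(N)$.
\begin{enumerate}
\item The transitive collapse $N_1$ of $\Hull^N(\{\xi\})$ is a simple level with $\xi(N_1)=\xi$.
\item If $N$ is not simple, then $\Lambda_\xi\cap\omega_1^N$ is uncountable in $N$.
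\end{enumerate}
\end{lem}
\begin{proof}
Let $K=\Hull^N(\{\xi\})$. Since $N_1\equiv N$, the two levels have the same core. Since $\xi+1\subseteq K$, the collapse fixes $\xi$. Hence $\xi$ is undefinable in $N_1$, and every element of $N_1$ is definable from $\xi$. This proves (1).

For (2), let $\beta$ be the height of $N_1$ and let $S=\Lambda_\xi\cap\omega_1^N$. As $N$ is not simple, it is taller than $N_1$. So $N_1$ is countable in $N$, and $\beta\in S$. The set $S$ is definable in $N$ from $\xi$. If it were countable in $N$, we would have $\sup S\in K\cap\omega_1^N$, and therefore $\beta+1\subseteq K$. This is impossible, because the ordinals of $K$ have order type $\beta$.
\end{proof}

\section{Continuum many models of $\VOD$ occur without large cardinals}\label{sec:Continuum}
Our plan is to force with a Suslin tree above a node that is too high to be definable. We need the following consequence of Jensen's methods, which can be found in \cite{FH}.

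\begin{fact}\label{fact:tree}
Assuming $\Diamond$, and hence assuming $\VL$, there is a normal Suslin tree $S$ with the \emph{unique branch property}: in every generic extension by $S$, the tree $S$ has exactly one cofinal branch.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose first that $L_\alpha$ is pointwise definable. It is a definable class in every transitive model of $\ZF$ of height $\alpha$, so all ordinals of such a model are definable. By Fact \ref{fact:pd}, a completion of $\ZF+\VOD$ has at most one such model.

Now suppose that $N=L_\alpha$ is not pointwise definable. Take $x=\emptyset$ and $\xi=\xi(N)$. In $N$, let $S$ be the $<_L$-least tree as in Fact \ref{fact:tree}. Since $\xi<\omega_1^N$, we can fix a node $t\in S$ of height $\xi$.

For a sentence $\sigma$, let $A_\sigma$ be the $<_L$-least maximal antichain of $S$ in $N$ whose members all decide $\sigma$. It is definable and countable in $N$. The supremum of the heights of its nodes is therefore a definable countable ordinal of $N$, and so is less than $\xi$. It follows that $t$ lies above a member of $A_\sigma$, and hence decides $\sigma$. Thus all the models $N[b]$, where $b$ is a generic branch containing $t$, have the same theory $T$.

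Since $N$ is countable and $S$ splits above each node, there are $2^{\aleph_0}$ such branches. Each $b$ is the only cofinal branch of $S$ in $N[b]$, so distinct branches give distinct models. For the same reason $b$ is definable in $N[b]=L_\alpha[b]$, so $T$ contains $\VOD$. There are at most $2^{\aleph_0}$ countable transitive sets, so $\mu(T,\alpha)=2^{\aleph_0}$.
\end{proof}

\section{Every countable number of models occurs}\label{sec:Countable}
In the previous section the theory placed no restriction on the generic object above $\xi$. We now use conditions of size $\aleph_1$, whose images under the core embedding decide the generic object at every point except $\xi$.

\subsection{The forcing}
\begin{defi}
Let $h\colon\omega_1\to\{1,2,\dots,\omega\}$. A condition in $\bP_h$ is a function $p$ whose domain is $\omega_1\setminus C_p$ for some club $C_p\subseteq\omega_1$, and which satisfies $p(\eta)<h(\eta)$ for all $\eta\in\dom p$. We let $q\leq p$ if $q\supseteq p$.
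\end{defi}

If the union of countably many conditions is a function, then it is a condition. In particular $\bP_h$ is countably closed. Its size is at most $2^{\aleph_1}$. Given $p$ and a club $C$, we obtain $q\leq p$ with $C_q=C_p\cap C$ by assigning the value $0$ to the points of $C_p\setminus C$. Consequently the union $f$ of a generic filter is defined on all of $\omega_1$. A condition included in $f$ is compatible with every member of the filter, so the filter is
\[G_f=\{p\in\bP_h:p\subseteq f\}.\]
We call a function $f$ \emph{generic} if $G_f$ is a generic filter. For any $f$ the set $G_f$ is closed upward and under finite unions, so $f$ is generic as soon as $G_f$ meets every dense open set of the ground model.

For the rest of this section we use the following notation. The level $N_0$ is pointwise definable and has height $\alpha_0$, and $\xi=\omega_1^{N_0}$. The function $h\colon\xi\to\{1,2,\dots,\omega\}$ belongs to $N_0$, and $\bP$ is $\bP_h$ as computed in $N_0$. Finally, $f$ is $\bP$-generic over $N_0$.

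The construction rests on two lemmas, whose proofs we postpone to Section \ref{sec:lemmas}.

\begin{lem}\label{lem:lift}
Let $N$ be a simple level with core embedding $j\colon N_0\to N$, and suppose $f\in N$. Then $F=\bigcup\{j(p):p\in G_f\}$ is a function with domain $\omega_1^N\setminus\{\xi\}$. For every $i<j(h)(\xi)$, the function $f_i=F\cup\{(\xi,i)\}$ is $j(\bP)$-generic over $N$.
\end{lem}

\begin{lem}\label{lem:code}
There is a transitive model $M_0\supseteq N_0[f]$ of $\ZFC+\VOD$, of height $\alpha_0$, such that:
\begin{enumerate}
\item $x$ is definable in $M_0$ without parameters;
\item every function in $M_0$ from $\xi$ into the ordinals belongs to $N_0[f]$.
\end{enumerate}
\end{lem}

\subsection{Counting the models}
\begin{thm}\label{thm:count}
There is a completion $T$ of $\ZF+\VOD$ with the following properties.
\begin{enumerate}
\item The height of every transitive model of $T$ belongs to $\Lambda_\xi$.
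\item $\mu(T,\alpha_0)=1$.
\item If $N$ is a simple level of height $\alpha$ with core embedding $j\colon N_0\to N$, and $f\in N$, then $\mu(T,\alpha)=j(h)(\xi)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $T$ be the theory of the model $M_0$ from Lemma \ref{lem:code}. The real $x$ and the class $N_0=L[x]^{M_0}$ are definable in $M_0$. Hence so is every ordinal of $M_0$, and $M_0$ is pointwise definable by Fact \ref{fact:pd}.

Let $M$ be a transitive model of $T$ of height $\alpha$, and let $e_M\colon M_0\to M$ be the unique elementary embedding. It fixes each natural number, so $e_M(x)=x$. Its restriction to $N_0$ is therefore an elementary embedding into $L_\alpha[x]$. By Fact \ref{fact:pd}(1),
\begin{equation}\label{eq:restriction}
L_\alpha[x]\text{ has core }N_0,\text{ and its core embedding is }e_M\restr N_0.
\end{equation}
This gives (1). If $\alpha=\alpha_0$, then $e_M$ is the identity on the ordinals, so it is onto and $M=M_0$. This gives (2).

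Now let $N$, $\alpha$ and $j$ be as in (3), and put $k=j(h)(\xi)$. For $i<k$, Lemma \ref{lem:lift} shows that $G_{f_i}$ is a generic filter over $N$ that includes $j[G_f]$. By the usual lifting criterion \cite[Proposition 9.1]{Cummings}, $j$ extends to an elementary embedding
\[j_i\colon N_0[f]\to N[f_i],\qquad j_i(\dot y^{G_f})=j(\dot y)^{G_{f_i}},\]
and $j_i(f)=f_i$. The models $M_0$ and $N_0[f]$ have the same subsets of $\xi$, so
\[U_i=\{Y\in\mathcal P(\xi)\cap M_0:\xi\in j_i(Y)\}\]
is an ultrafilter on $\mathcal P(\xi)\cap M_0$. Form the ultrapower of $M_0$ by $U_i$, using the functions in $M_0$ with domain $\xi$. {\L}o\'s's theorem applies, since $M_0\models\ZFC$.

The ordinals of the ultrapower are represented by functions from $\xi$ into the ordinals, and all of these belong to $N_0[f]$. The map $[a]\mapsto j_i(a)(\xi)$ is thus a well-defined order embedding of the ordinals of the ultrapower into $\alpha$. It is onto by Lemma \ref{lem:ult}. A model of $\ZF$ whose ordinals are well-ordered is well-founded. So the ultrapower collapses to a transitive model $M^{(i)}$ of $T$ of height $\alpha$, and the class of the identity function collapses to $\xi$.

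Since $f_i(\xi)=i$, we have $\{\gamma<\xi:f(\gamma)=i\}\in U_i$. The ultrapower embedding is $e_{M^{(i)}}$, by uniqueness, so
\[e_{M^{(i)}}(f)(\xi)=i.\]
The left side depends only on the model $M^{(i)}$. Hence the models $M^{(i)}$, for $i<k$, are pairwise distinct.

It remains to see that there are no others. Let $M$ be a transitive model of $T$ of height $\alpha$, and let $e=e_M$. By \eqref{eq:restriction}, $e\restr N_0=j$. For $p\in G_f$ we have $p\subseteq f$, and so $j(p)\subseteq e(f)$. Also $e(f)$ is a function on $\omega_1^N$, and $i=e(f)(\xi)$ is less than $j(h)(\xi)=k$. By Lemma \ref{lem:lift}, $e(f)=f_i$. It follows that $e(G_f)=G_{f_i}$, and then that $e\restr N_0[f]=j_i$. Therefore
\[U_i=\{Y\in\mathcal P(\xi)\cap M_0:\xi\in e(Y)\},\]
and $[a]\mapsto e(a)(\xi)$ is an elementary embedding of the ultrapower into $M$. Its range contains every ordinal of $M$, by Lemma \ref{lem:ult}. By Fact \ref{fact:pd}(2) it is an isomorphism, so $M=M^{(i)}$.
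\end{proof}

\begin{crl}\label{crl:allvalues}
If $L_\alpha[x]$ is a simple level for some $x\subseteq\omega$, then every $\kappa\in\omega\cup\{\aleph_0,2^{\aleph_0}\}$ equals $\mu(T,\alpha)$ for some completion $T$ of $\ZF+\VOD$. If $\ZFC$ has an uncountable transitive model, then such ordinals $\alpha$ are unbounded in $\omega_1$.
\end{crl}
\begin{proof}
Let $N=L_\alpha[x]$ be simple, with core $N_0$. For $1\leq\kappa\leq\aleph_0$, let $h$ be constant with value $\kappa$. Since $N_0$ is countable in $N$, there is an $f\in N$ that is generic over $N_0$, and Theorem \ref{thm:count} applies. Since $N$ has an undefinable ordinal, $L_\alpha$ is not pointwise definable, and Theorem \ref{thm:B} gives the value $2^{\aleph_0}$. Any completion of $\ZF+\VL+\neg\mathrm{Con}(\ZF)$ gives the value $0$.

If $\ZFC$ has an uncountable transitive model, then $L_\theta\models\ZFC$ for some $\theta\geq\omega_1$. Let $\omega\leq\gamma<\omega_1$. Collapsing a suitable countable elementary submodel of $L_\theta$, we find a countable $L_\beta\models\ZFC$, with $\beta>\gamma$, in which some ordinal is not definable from members of $\gamma+1$. Let $g\colon\omega\to\gamma$ be generic over $L_\beta$ for the collapse with finite conditions, and let $x$ code the relation $g(m)<g(n)$. An ordinal definable from $x$ in $L_\beta[x]=L_\beta[g]$ is definable in $L_\beta$ from $\gamma$ and a condition, and hence from members of $\gamma+1$. So the level $L_\beta[x]$ is not pointwise definable. Lemma \ref{lem:simple}(1) yields a simple level, whose height exceeds $\gamma$ because it contains $x$.
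\end{proof}

\subsection{Proofs of the two lemmas}\label{sec:lemmas}
We begin with a fusion lemma, which is a theorem of $\ZFC$ and will be applied inside $N_0$. Given $q\in\bP_h$, $\gamma<\omega_1$, $s\in\prod_{\eta<\gamma}h(\eta)$ and $i<h(\gamma)$, let
\[q[s,i]=s\cup\{(\gamma,i)\}\cup\bigl(q\restr(\omega_1\setminus(\gamma+1))\bigr).\]
This is a condition, with club $C_q\setminus(\gamma+1)$. We do not require $s$ or $i$ to agree with $q$. Note that $r\leq q$ implies $r[s,i]\leq q[s,i]$.

\begin{lem}\label{lem:fusion}
For each $\gamma<\omega_1$, let $D_\gamma\subseteq\bP_h$ be dense open and let $s_\gamma\in\prod_{\eta<\gamma}h(\eta)$. Then the following set is dense:
\[E=\{q\in\bP_h: q[s_\gamma,i]\in D_\gamma\text{ for all }\gamma\in C_q\text{ and all }i<h(\gamma)\}.\]
\end{lem}
\begin{proof}
We first treat a single $\gamma$. Given a condition $r$ and $i<h(\gamma)$, choose $t\leq r[s_\gamma,i]$ in $D_\gamma$. Let $r'$ agree with $r$ on $\gamma+1$ and with $t$ above $\gamma$. Then $r'$ is a condition, with club $(C_r\cap(\gamma+1))\cup C_t$. Moreover $r'\leq r$ and $r'[s_\gamma,i]=t$. We repeat this for the countably many $i<h(\gamma)$ in turn, and take the union. As $D_\gamma$ is open, we obtain $r^*\leq r$ with
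\begin{equation}\label{eq:step}
r^*\restr(\gamma+1)=r\restr(\gamma+1)\quad\text{and}\quad r^*[s_\gamma,i]\in D_\gamma\text{ for all }i<h(\gamma).
\end{equation}

Now fix $p\in\bP_h$. We build a decreasing sequence $\langle p_\nu:\nu<\omega_1\rangle$ and a continuous increasing sequence $\langle\gamma_\nu:\nu<\omega_1\rangle$ with $\gamma_\nu\in C_{p_\nu}$. Let $p_0=p$ and $\gamma_0=\min C_p$. Obtain $p_{\nu+1}$ by applying \eqref{eq:step} to $p_\nu$ and $\gamma_\nu$, and let $\gamma_{\nu+1}$ be the least element of $C_{p_{\nu+1}}$ above $\gamma_\nu$. At a limit $\nu$, let $p_\nu=\bigcup_{\lambda<\nu}p_\lambda$ and $\gamma_\nu=\sup_{\lambda<\nu}\gamma_\lambda$. For $\lambda<\nu$, the closed set $C_{p_\lambda}$ contains $\gamma_{\lambda'}$ whenever $\lambda\leq\lambda'<\nu$. So it contains $\gamma_\nu$, and hence $\gamma_\nu\in C_{p_\nu}$.

Let $q=\bigcup_{\nu<\omega_1}p_\nu$. All conditions after $p_\nu$ agree with $p_\nu$ on $\gamma_\nu+1$, so no $\gamma_\nu$ belongs to $\dom q$. Every other countable ordinal lies either below $\gamma_0$ or strictly between some $\gamma_\nu$ and $\gamma_{\nu+1}$, and so belongs to $\dom q$. Thus $q$ is a condition below $p$, with $C_q=\{\gamma_\nu:\nu<\omega_1\}$. Since $q\leq p_{\nu+1}$ and $D_{\gamma_\nu}$ is open for each $\nu$, we have $q\in E$.
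\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
The conditions $j(p)$ for $p\in G_f$ are pairwise compatible, so $F$ is a function. Since $j(p)\restr\xi=p$, we have $F\restr\xi=f$. By Lemma \ref{lem:ult}, $\xi\in j(C_p)$ for every $p$, so $\xi\notin\dom F$.

Let $\xi<\eta<\omega_1^N$. Write $\eta=j(a)(\xi)$, where we may take $a\in N_0$ to map $\xi$ into $\xi$. In $N_0$ the countable ordinals closed under $a$ form a club. By density there is $p\in G_f$ such that every member of $C_p$ is closed under $a$. Then every member of $j(C_p)$ is closed under $j(a)$. But $\eta$ is not closed under $j(a)$, since $\xi<\eta=j(a)(\xi)$. So $\eta\in\dom j(p)$, and $F$ has the stated domain.

Now let $i<j(h)(\xi)$, and let $D\in N$ be dense open in $j(\bP)$. Both $D$ and $f$ belong to $N$. By Lemma \ref{lem:ult} there are sequences $\vec D=\langle D_\gamma:\gamma<\xi\rangle$ and $\vec s=\langle s_\gamma:\gamma<\xi\rangle$ in $N_0$ with
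\[j(\vec D)(\xi)=D\quad\text{and}\quad j(\vec s\,)(\xi)=f.\]
Replace $D_\gamma$ by $\bP$ whenever it is not a dense open subset of $\bP$. Replace $s_\gamma$ by the zero function on $\gamma$ whenever it is not in $\prod_{\eta<\gamma}h(\eta)$. The displayed equations are unaffected, since $D$ is dense open and $j(h)\restr\xi=h$.

Let $E\in N_0$ be the dense set given by Lemma \ref{lem:fusion}, and choose $q\in E\cap G_f$. Then $j(q)\in j(E)$ and $\xi\in j(C_q)$, so $j(q)[f,i]\in D$. This condition is included in $f_i$. Hence $G_{f_i}$ meets $D$.
\end{proof}

For the coding lemma we add many Cohen sets, and keep only those that are needed to record $x$, $f$, and the sets already kept.

\begin{proof}[Proof of Lemma \ref{lem:code}]
We define the forcing in $N_0$, where the generalized continuum hypothesis holds. Let $\kappa_\nu=\aleph_{\omega\cdot\nu+4}$, and let $\delta$ be the least fixed point of the aleph function. Then $\kappa_\nu<\delta$ for all $\nu<\delta$. Let $\bQ$ be the full support product $\prod_{\nu<\delta}\Add(\kappa_\nu,1)$.

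Let $\vec X=\langle X_\nu:\nu<\delta\rangle$ be $\bQ$-generic over the countable model $N_0[f]$, where $X_\nu\subseteq\kappa_\nu$. In $N_0$, the poset $\bP$ has size at most $\aleph_2$, and $\bQ$ is closed under decreasing sequences of length less than $\aleph_4$. By Easton's lemma \cite[Lemma 15.19]{Jech}, every function in $N_0[f][\vec X]$ from $\xi$ into the ordinals belongs to $N_0[f]$. Since $\bP$ is countably closed, it follows that $N_0[f][\vec X]$ has the same reals as $N_0$.

Let $\Gamma\colon\delta\times\delta\to\delta$ be G\"odel's pairing bijection, and let
\[B=\{\Gamma(0,n):n\in x\}\cup\{\Gamma(1+\eta,f(\eta)):\eta<\xi\}.\]
Define $A\subseteq\delta$ by the rules
\begin{align*}
2\cdot\eta\in A&\iff\eta\in B,\\
2\cdot\Gamma(\nu,\eta)+1\in A&\iff\nu\in A\text{ and }\eta\in X_\nu.
\end{align*}
This is a legitimate recursion, because $\nu<2\cdot\Gamma(\nu,\eta)+1$. Let $M_0$ be $L[A]$ as computed in $N_0[f][\vec X]$. It is a model of $\ZFC$ containing $x$ and $f$, so it includes $N_0[f]$, and it satisfies (2). Its reals are those of $N_0$, so $N_0=L(\R)^{M_0}$. Thus $N_0$, $\delta$ and $\langle\kappa_\nu:\nu<\delta\rangle$ are definable in $M_0$ without parameters.

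Call $Y\subseteq\kappa_\nu$ \emph{fresh} if $Y\notin N_0$, but $Y\cap\eta\in N_0$ for all $\eta<\kappa_\nu$. We claim that, for $\nu<\delta$,
\[\nu\in A\iff M_0\text{ contains a fresh subset of }\kappa_\nu.\]
Given the claim, $A$ is definable in $M_0$ without parameters. Then so is $x$, and $M_0\models\VOD$, as required.

If $\nu\in A$, then $X_\nu$ can be read off from $A$, and it is fresh. Suppose $\nu\notin A$. Replacing $X_\nu$ by $\emptyset$ then does not change the outcome of the recursion. Hence $M_0\subseteq N'[H]$, where $N'=N_0[\langle X_\lambda:\nu<\lambda<\delta\rangle]$, and $H$ is the filter given by $f$ and $\langle X_\lambda:\lambda<\nu\rangle$. By the product lemma, $H$ is generic over $N'$ for the poset $\bP\times\prod_{\lambda<\nu}\Add(\kappa_\lambda,1)$ of $N_0$. In $N_0$ this poset has size at most
\[\aleph_2\cdot2^{\aleph_{\omega\cdot\nu}}\leq\aleph_{\omega\cdot\nu+2}<\kappa_\nu.\]
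By the closure of the product above $\nu$, the models $N'$ and $N_0$ have the same subsets of $\kappa_\nu$. So $\kappa_\nu$ is regular in $N'$, and it remains regular in $N'[H]$.

Let $Y=\dot Y^H$ be a subset of $\kappa_\nu$ with $Y\cap\eta\in N_0$ for all $\eta<\kappa_\nu$. Working in $N'[H]$, choose for each $\eta$ a condition in $H$ that decides $\dot Y\cap\eta$. One condition is chosen for unboundedly many $\eta$, and $Y$ is definable in $N'$ from that condition and $\dot Y$. So $Y\in N'$, and therefore $Y\in N_0$. This proves the claim.
\end{proof}

\section{Finer Analysis: prescribing all heights at once}\label{sec:Finer}
The theory in Theorem \ref{thm:count} does not depend on the simple level $N$, but the number $j(h)(\xi)$ does. We exploit this by choosing a core with the right number of levels above it, and a function $h$ that can tell these levels apart.

We say that $x$ \emph{codes} a sequence $\langle k_\nu:\nu<\tau\rangle$ of nonzero countable cardinals if $x$ computes a well-ordering of type $\tau$ on a subset of $\omega$, together with the labelling of its $\nu$th point by $k_\nu$. In every level, $\tau$ is then countable and the sequence is defined by one fixed formula.

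\begin{prop}\label{prop:spectrum}
Suppose that $x$ codes $\langle k_\nu:\nu<\tau\rangle$, where $\tau\geq2$ and $k_0=1$, and that some $\Lambda_\gamma$ contains an increasing sequence of length $\tau$. Then the conclusion of Theorem \ref{thm:C} holds.
\end{prop}
\begin{proof}
Among the ordinals $\gamma$ as in the hypothesis, choose $\xi$ so that the strict supremum of the first $\tau$ elements of $\Lambda_\xi$ is as small as possible. List these elements increasingly as $\langle\alpha_\nu:\nu<\tau\rangle$, and let $N_\nu=L_{\alpha_\nu}[x]$. By Lemma \ref{lem:core}(3), the levels with heights in $\Lambda_\xi$ have a common core. It is the shortest of them, namely $N_0$.

Let $\psi$ be the sentence, in the language of levels, stating that no $\Lambda_\gamma$ contains an increasing sequence of length $\tau$. A counterexample in $N_0$ would contradict the choice of $\xi$, so $N_0\models\psi$. Hence $\psi$ holds in every level with height in $\Lambda_\xi$. This has two consequences. First, $\Lambda_\xi=\{\alpha_\nu:\nu<\tau\}$, since any further level would contain the sequence $\langle\alpha_\nu:\nu<\tau\rangle$. Second, $N_\nu$ is simple for $0<\nu<\tau$. Indeed, it is not pointwise definable, and if it were not simple then Lemma \ref{lem:simple}(2) would contradict $\psi$, because $\tau$ is countable in $N_\nu$. In particular every $\alpha_\nu$ is countable.

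Working in $N_0$, for $\gamma<\omega_1$ let
\[h(\gamma)=k_\rho,\quad\text{where $\rho$ is the order type of }\Lambda_\gamma.\]
By $\psi$ we have $\rho<\tau$, so this makes sense. Let $j_\nu\colon N_0\to N_\nu$ be the core embedding. Then $j_\nu(h)$ is given by the same definition in $N_\nu$. That level computes $\Lambda_\xi$ as $\Lambda_\xi\cap\alpha_\nu$, which has order type $\nu$. Therefore $j_\nu(h)(\xi)=k_\nu$ for $0<\nu<\tau$.

Since $N_0$ is countable in $N_1$, we can choose $f\in N_1$ that is $\bP_h$-generic over $N_0$. Then $f\in N_\nu$ for all $\nu\geq1$, and the theory given by Theorem \ref{thm:count} is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $x$ code the sequence and belong to an uncountable transitive model of $\ZFC$. The height $\theta$ of that model is uncountable, so the level $N=L_\theta[x]$ is neither pointwise definable nor simple. By Lemma \ref{lem:simple}(2), $\Lambda_{\xi(N)}$ contains an increasing sequence of length $\omega_1^N>\tau$. Now apply Proposition \ref{prop:spectrum}.
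\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $x=\emptyset$. Assume (a), and let $\alpha^*$ be the least height of a level that is not pointwise definable. By Lemma \ref{lem:simple}(1) and minimality, $L_{\alpha^*}$ is simple. Corollary \ref{crl:allvalues} gives (d), and hence (b), with $\alpha=\alpha^*$. The heights of $L_{\alpha^*}$ and of its core are two members of the same $\Lambda_\gamma$. So Proposition \ref{prop:spectrum} applies with $\tau=2$ and any $1\leq k_1\leq\aleph_0$, and gives a theory $T$ with $\mu(T)=1+k_1$. This proves (c).

Since (d) implies (b), it remains to derive (a) from each of (b) and (c). In either case $T$ contains $\VOD$, by part (3) of Enayat's theorem. Take two distinct transitive models of $T$, both of height $\alpha$ in case (b). By Fact \ref{fact:pd}, one of them, say $M$, has an undefinable ordinal. That ordinal is also undefinable in $L^M$, so (a) holds. In case (b) this argument shows that $\alpha\geq\alpha^*$, which proves the last assertion of the theorem.
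\end{proof}

\begin{rmk}\label{rmk:first}
The first height behaves differently from the others. Suppose that a completion $T$ of $\ZF+\VOD$ has two transitive models of the least possible height $\alpha$. The collapse $M_0$ of the set of definable elements of either one is a model of $T$, so it too has height $\alpha$. Let $M\neq M_0$ be a transitive model of $T$ of that height. By Fact \ref{fact:pd}(2), the embedding of $M_0$ into $M$ moves an ordinal. It therefore restricts to a nontrivial elementary embedding of $L_\alpha$ into itself. Thus the requirement $k_0=1$ in Theorem \ref{thm:C} can only be avoided at a height that admits such an embedding.
\end{rmk}

\begin{prob}
Can a completion $T$ of $\ZF$ satisfy $1<\mu(T,\alpha)\leq\aleph_0$, where $\alpha$ is the least height of a transitive model of $T$?
\end{prob}

\end{document}
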